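# Minimax rates for volatility estimation under one-sided errors with jumps of arbitrary activity

Claude

*Autonomous unpublished manuscript*

**Abstract.** An Itô semi-martingale forms the lower boundary of a Poisson point process with intensity of order $n$. We determine the minimax rate for its integrated squared volatility, assuming only a bound on the characteristics. In terms of the jump activity $r\in[0,2)$, the rate is $n^{-1/3}$ for $r<1$, $n^{-1/3}(\log\log n)^{2/3}$ for $r=1$, and $(n^{-7/3}\log^3n)^{(2-r)/(9-2r)}$ for $r>1$. The volatility may be arbitrarily irregular and may vanish. The estimators use stopping times at which the one-sided errors can be centred exactly, together with pairs of almost simultaneous observations.

## 1. Introduction

Suppose that a random curve $(X_t,\ t\in[0,1])$ is hidden and that we see only a cloud of points above it. Bibinger, Jirak and Reiß [4] proposed this as a model for ask quotes in a limit order book, with $X$ the efficient log-price. Given $X$, the observations $(T_j,Y_j)$ form a Poisson point process (PPP) on $[0,1]\times\mathbb R$ with intensity
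$$n\lambda\,\mathbf 1\{y\ge X_t\}\,dt\,dy. \tag{1.1}$$
Here $X$ is an Itô semi-martingale on $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ with drift $a_t$, volatility $\sigma_t$ and jump compensator $F_t(dx)\,dt$. The target is $IV=\int_0^1\sigma_t^2dt$.

The main theorem of [4] gives the rate $n^{-1/3}$, which is shown there to be optimal for $X=\sigma W$. It requires that $\sigma$ is itself an Itô semi-martingale, that $\sigma$ is bounded away from zero, and that $X$ and $\sigma$ have finitely many jumps. The regularity of $\sigma$ enters because a nonlinear moment function is inverted locally. Later work on one-sided errors treats spot volatility [1], jump detection [3] and the tail index of the noise [2]. The results of [1] allow infinitely many jumps, under a smoothness condition on $\sigma$ and a restriction on their activity.

We drop these conditions. For $r\in[0,2)$ and $A>0$, let $\mathcal S_A^r$ be the class of Jacod and Reiß [6], consisting of all Itô semi-martingales with
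$$|a_t|+\sigma_t^2+\int(|x|^r\wedge1)F_t(dx)\le A\quad\text{for all }t.$$
We prove that the minimax rate over $\mathcal S_A^r$ in model (1.1) is
$$\rho_n=\begin{cases}n^{-1/3},&0\le r<1,\\ n^{-1/3}(\log\log n)^{2/3},&r=1,\\ \big(n^{-7/3}\log^3n\big)^{\frac{2-r}{9-2r}},&1<r<2.\end{cases} \tag{1.2}$$

For $m$ equidistant observations without noise and $r>1$, the optimal rate is $m^{-(2-r)/2}$, up to a factor of smaller than polynomial order [6]. In the continuous case, model (1.1) behaves like $m=n^{2/3}$ exact observations, so one might expect $n^{-(2-r)/3}$. The rate (1.2) is polynomially faster. For $r=3/2$ its exponent is $7/36$ rather than $1/6$.

Several ingredients are borrowed. The comparison of two lags in (2.2) is Zhou's correction for centred noise [12], combined with truncation as in Mancini [9]. Unbiased estimation of boundary functionals by sums over points and by stopping arguments is due to Reiß and Selk [10] and Reiß and Wahl [11]. The lower bound trades volatility against small jumps, as in [6], and passes to a more informative experiment, as in [4]. It is also inspired by martingales that mimic Brownian marginals [5, 8].

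Section 2 constructs the estimators and Section 3 states their rates. Section 4 gives the lower bound and Section 5 a discussion. The longer proofs are in the Appendix.

## 2. Volatility estimation based on first captures and close pairs

We realise the observations by deleting the points below $X$ from a homogeneous PPP independent of $\mathcal F$. Let $(\mathcal G_t)$ be $(\mathcal F_t)$ enlarged by that PPP up to time $t$. The characteristics of $X$ are unchanged in this filtration. Throughout, $n$ is large. The constants $c,C$ and those in $\lesssim$ depend only on $A,\lambda,r$.

Put $N=\lceil n^{2/3}\rceil$ and $\delta=N^{-1/2}$. *From now on, times are multiplied by $N$ and heights by $\delta^{-1}$*, without change of notation. The time interval becomes $[0,N]$, the intensity becomes $\Lambda=n\lambda\delta^3\asymp1$, and $IV=N^{-1}\int_0^N\sigma_t^2dt$. With jumps compensated up to size $\delta^{-1}$, a process in $\mathcal S_A^r$ satisfies
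$$|a_t|\le A\delta,\qquad\sigma_t^2\le A,\qquad\int(|x|\wedge\delta^{-1})^rF_t(dx)\le A\delta^{2-r}. \tag{2.1}$$
For an interval $I$, let $m(I)$ be the lowest height observed during $I$ and $O(I)$ the oscillation of $X$ on $I$. Write $O_k=O([k,k+1])$.

### 2.1. Centring the errors

On the second half of the block $[k,k+1)$, consider the rising level
$$z_t=m\big([k,k+\tfrac12]\big)+(k+1-t)^{-2}.$$
Let $(\tau_k,Y^*_k)$ be the first point in this half-block that lies below the level. It exists because $\int(z_t-X_t)_+dt=\infty$. Set
$$\xi_k=2Y_k^*-z_{\tau_k}.$$

**Lemma 2.1.** *We have $\mathbb E[\xi_k-X_{\tau_k}\mid\mathcal F\vee\mathcal G_k]=0$. Moreover, $|\xi_k-X_k|\le10\,O_k+E_k$, where $\mathbb P(E_k>v\mid\mathcal F\vee\mathcal G_k)\lesssim e^{-c\sqrt v}$.*

*Proof.* Given $\mathcal F\vee\mathcal G_k$, the first half-block and $\tau_k$, the height $Y_k^*$ is uniform on $[X_{\tau_k},z_{\tau_k}]$. This gives the centring. It also gives
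$$|\xi_k-X_k|\le2O_k+E+(k+1-\tau_k)^{-2},$$
where $E$ is dominated by an exponential variable of rate $\Lambda/2$. Let $v\ge8O_k\vee16$. The times with $(k+1-t)^{-2}\in[v/4,v]$ form an interval of length $v^{-1/2}$, on which $z_t-X_t\ge v/8$. Hence $(k+1-\tau_k)^{-2}>v$ has conditional probability at most $e^{-\Lambda\sqrt v/8}$. ∎

Fix a smooth even function $\psi$ with $\mathbf 1_{[-1/2,1/2]}\le\psi\le\mathbf 1_{[-1,1]}$. Put $f_v(x)=x^2\psi(x/v)$ and $L=\log^3n$. For any function $f$, define
$$V(f)=\sum_{k=0}^{N-3}\big(f(\xi_{k+2}-\xi_k)-f(\xi_{k+1}-\xi_k)\big). \tag{2.2}$$

### 2.2. Pairs of points

Let $\Phi(s,t,x,y)$ be smooth and compactly supported in $(x,y)$, with $\partial_x\partial_y\Phi$ bounded. Suppose that $\Phi$ vanishes unless $0<t-s\le h$ and $|y-x|\le v$. Put
$$U(\Phi)=\Lambda^{-2}\sum_{i\ne j}\partial_x\partial_y\Phi(T_i,T_j,Y_i,Y_j).$$
The multivariate Mecke formula [7, Theorem 4.4] gives
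$$\mathbb E[U(\Phi)\mid\mathcal F]=\iint\Phi(s,t,X_s,X_t)\,ds\,dt,\qquad\operatorname{Var}(U(\Phi)\mid\mathcal F)\lesssim(1+hv)\int(\partial_x\partial_y\Phi)^2. \tag{2.3}$$
For the mean, integrate over $x\ge X_s$ and $y\ge X_t$. In the variance, the terms with exactly one common point are bounded by Cauchy–Schwarz, since the partner of a point lies in a set of area at most $4hv$. Formula (2.3) applies conditionally if $\Phi$ depends on other points, independent given $\mathcal F$ of those in the sum.

### 2.3. The estimators

Below, $K$ is a sufficiently large constant depending on $A$ and $\lambda$.

**Case $r<1$.** Set $\widehat{IV}_n=N^{-1}V(f_L)$.

**Case $r=1$.** Put $u=K(\log\log n)^{2/3}$, $b=\sqrt u$ and $h=1/\log n$. Split the points into two samples by independent fair coins. From the first sample compute $m_s^-=m([s-b,s])$, $m_t^+=m([t,t+b])$ and
$$\mathcal D=\big\{(s,t):\ b\le s<t\le(s+h)\wedge(N-b),\ |m_t^+-m_s^-|>u/4\big\}.$$
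From the second sample, with $\Lambda/2$ in place of $\Lambda$, compute $U(\Phi)$ for
$$\Phi(s,t,x,y)=2h^{-2}\,\mathbf 1_{\mathcal D}(s,t)\,(f_L-f_u)(y-x)\,\psi\big((x-m_s^-)/u\big).$$
Set $\widehat{IV}_n=N^{-1}(V(f_L)-U(\Phi))$. The correction removes the jumps of sizes between $u$ and $L$.

**Case $1<r<2$.** Put
$$u=(\delta^{2r-2}\log^3n)^{1/(9-2r)},\qquad\eta=(\delta u)^{2-r}. \tag{2.4}$$
Then $u\to0$ polynomially, $u\ge\delta^{2/5}$, $\eta\asymp\rho_n$ and $N\eta^2=u^{-5}\log^3n$.

Choose a smooth $\phi$ supported in $[-1,1]$ with $\sum_{i\in\mathbb Z}\phi^2(\cdot-i)=1$. For $2\le k\le N-1$ and integers $|i|\le1/u$, let
$$m_k=m([k-2,k-1]),\qquad u_i=u\sqrt{1+|i|},\qquad h_i=\frac{u_i^2}{K\log n},$$
and define
$$\begin{aligned}K_{ki}(s,t)&=-\mathbf 1\{s<t\}\,\partial_s\partial_t\big[\phi(s-k)\phi(t-k)\psi((t-s)/h_i)\big],\\ B_{ki}(x,y)&=2\psi\big((y-x)/u_i\big)\int_x^y(y-v)\,\phi^2(v-m_k-i)\,dv.\end{aligned}$$
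With $\Phi_k=\sum_iK_{ki}B_{ki}$, set $\widehat{IV}_n=N^{-1}\sum_kU(\Phi_k)$.

The term $K_{ki}B_{ki}$ is a truncated realised variance for one horizontal strip. Strips far from $m_k$ are rarely visited and receive a coarser resolution. The choice (2.4) balances the bias $\eta$ against the variance $u/(Nh_0^3)$.

## 3. The convergence rate of the estimators

The conditions in this section refer to the original units. We begin with the total quadratic variation, for which the jump activity plays no role.

**Proposition 3.1.** *If $|a_t|+\sigma_t^2+\int x^2F_t(dx)\le A$ for all $t$, then*
$$\mathbb E\big|N^{-1}V(x^2)-[X,X]_1\big|\le Cn^{-1/3}.$$

**Theorem 3.2.** *For all $r\in[0,2)$ and $A,\lambda>0$, the estimator of Section 2.3 satisfies*
$$\limsup_{n\to\infty}\ \rho_n^{-1}\sup_{X\in\mathcal S_A^r}\mathbb E\big|\widehat{IV}_n-IV\big|<\infty .$$

For $r<1$ the estimator is explicit and uses neither $r$, $A$ nor $\lambda$. The next statement contains the rate result of [4] for the PPP model.

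**Corollary 3.3.** *Suppose that $a_t$, $\sigma_t$ and $\int(|x|^r\wedge1)F_t(dx)$ are locally bounded for some $r<1$. Then $N^{-1}V(f_L)-IV=\mathcal O_{\mathbb P}(n^{-1/3})$. This remains true if an almost surely finite number of arbitrary jumps is added to $X$.*

## 4. Lower bound for the rate of convergence

**Theorem 4.1.** *For all $r\in[0,2)$ and $A,\lambda>0$ there is $c>0$ such that*
$$\liminf_{n\to\infty}\ \inf_{\widetilde{IV}}\ \sup_{X\in\mathcal S_A^r}\mathbb P\big(|\widetilde{IV}-IV|\ge c\rho_n\big)>0,$$
*where the infimum is over all, possibly randomised, estimators in model (1.1).*

For $r<1$ this follows from [4, Theorem 4.1], which gives the lower bound $n^{-1/3}$ for $X=\sigma W$, locally around every $\sigma_0>0$. So let $r\ge1$. It suffices to treat one value of $A$, not depending on $\lambda$, and all $\lambda$. Indeed, multiplying all heights by a small constant shrinks the characteristics of the martingales below and only changes $\lambda$.

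We rescale as before, but now define $\delta$ by $n\lambda\delta^3=\Lambda$ and put $N=\delta^{-2}$. With small constants $\kappa,\kappa'>0$, set
$$\eta=(\delta u)^{2-r},\qquad h=\frac{u^2}{\kappa\log n},\qquad q=\frac{\eta H}{\ell},$$
where

- for $r>1$: $\Lambda=1$, $u$ is given by (2.4), $H=u^2$ and $\ell=h^2/H$;
- for $r=1$: $\Lambda=u=(\kappa'\log\log n)^{1/2}$, $H=1/3$ and $\ell=h$.

In both cases $\eta\asymp\rho_n$, $\ell\le h=o(H\wedge u^2)$, and $q\le n^{-c_r}$ for some $c_r>0$ depending only on $r$. Three steps prepare the distance bound of Appendix B. We write $\|\cdot\|$ for the supremum norm of a path.

**1. Trading jumps for volatility in one cell.** On a cell $[0,H]$ take the following independent ingredients:

- a Brownian motion $B$;
- a time $S$, uniform on $[2h,H-h]$;
- a variable $\zeta$ with density $k(\cdot/u)/u$, where $k$ is smooth, even and supported in $[-1,1]$;
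- a Brownian motion $\beta$, stopped at time $\ell$ or on leaving $[-u,u]$, with $\beta_t=0$ for $t\le0$;
- a delay $D$ with $\mathbb P(D\le t)=\mathbb E\beta_t^2/\mathbb E\beta_\ell^2$.

Note that $\mathbb E\beta_\ell^2\sim\ell$. Put $S'=S+D$ and $\mu=\operatorname{Law}(\zeta+\beta_\ell)-\operatorname{Law}(\zeta)$. The signed measure $\mu=\mu_+-\mu_-$ is symmetric and carried by $[-2u,2u]$. By Taylor's formula its total variation is $O(\ell/u^2)$.

For $j=1,2$, let $\gamma^j$ rise linearly from $0$ at time $S-jh$ to $1$ at time $S$, and be constant otherwise. Averaging over $\zeta$ only, put
$$\alpha_j=\mathbb E_\zeta\exp\Big(\frac{\zeta(B_S-B_{S-jh})}{jh}-\frac{\zeta^2}{2jh}\Big).$$

Define two laws $\mathbb Q^0,\mathbb Q^1$ by modifying $B$ according to a fair coin.

- *Heads.* Add one jump at time $S'$, distributed according to the sub-probability $q\mu_-$ under $\mathbb Q^0$ and $q\mu_+$ under $\mathbb Q^1$. With the remaining probability add nothing.
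- *Tails.* Add the burst $\beta_{\cdot-S}$, with conditional probability $2q\alpha_1\wedge1$ under $\mathbb Q^0$ and $q\alpha_2\wedge1$ under $\mathbb Q^1$.

Both laws are martingale laws, since $\alpha_j$ is known at time $S$. In a filtration that does not announce the jump, its compensator satisfies
$$\int|x|^rF_t(dx)\lesssim\frac qH\,\frac\ell{u^2}\,u^r=\delta^{2-r}.$$

With $c_1=-2$ and $c_2=1$, define a signed measure on paths by
$$\nu(f)=\frac q2\,\mathbb E\Big[\int f(x\mathbf 1_{[S',\infty)})\,\mu(dx)+\sum_{j=1}^2c_j\big\{f(\zeta\gamma^j+\beta_{\cdot-S})-f(\zeta\gamma^j)\big\}\Big]. \tag{4.1}$$
The Cameron–Martin formula gives
$$\mathbb Q^1(f)-\mathbb Q^0(f)=\mathbb E\int f(B+\omega)\,\nu(d\omega)+O\big(n^{-5}\|f(B+\beta_{\cdot-S})-f(B)\|_{L^2}\big). \tag{4.2}$$
The remainder comes from capping the burst probabilities at one. By Jensen's inequality,
$$\mathbb E(2q\alpha_j-1)_+^2\le\mathbb E(2q\alpha_j)^p\le(2q)^pn^{\kappa p^2/2}\lesssim n^{-10}$$
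for $p=2\vee(11/c_r)$ and $\kappa=2/p^2$, and Cauchy–Schwarz gives (4.2).

The measure $\nu$ has three properties.

- **(N1)** Its total variation is $O(q)$. It is carried by paths with $\|\omega\|\le2u$ that vanish before the cell and are constant after it.
- **(N2)** It annihilates every function of $\omega_H$, because $c_1+c_2=-1$.
- **(N3)** It annihilates $1$, $\omega_s$ and $\omega_s\omega_t$. This follows from symmetry and the choice of $D$: apart from the factor $q/2$, the jump term and the burst terms contribute $\pm\mathbb E\beta_{s\wedge t-S}^2$ to $\nu(\omega_s\omega_t)$.

**2. The hypotheses.** Fix a large constant $T$ and divide $[0,N]$ into blocks of length $2T+1$, each identified with $[-T,T+1]$. On $[-T,0]$, on $[1,T+1]$ and on any incomplete last block, $X$ moves as a standard Brownian motion. On $[0,1]$,
$$X_t-X_0=R_t=W_t+\sum_cZ^c_t .$$
Here $W$ is a Brownian motion, and $c$ runs over $\lfloor1/(3H)\rfloor$ consecutive cells in $[1/3,2/3]$. The process $Z^c$ moves only in cell $c$ and has law $\mathbb Q^0$ or $\mathbb Q^1$, according to the hypothesis. All components are independent. Then $1\le\sigma_t^2\le3$, and $X\in\mathcal S_A^r$ for a fixed $A$.

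The bursts contribute independent amounts in $[0,\ell]$ to $N\cdot IV$. Their means per cell are $(1+o(1))q\ell$ under hypothesis 0 and $(1+o(1))q\ell/2$ under hypothesis 1. There are of order $N/H$ cells, and $N\eta\to\infty$. By Chebyshev's inequality, $IV=v_i+o_{\mathbb P}(\eta)$ under hypothesis $i$, with deterministic $v_0-v_1\asymp\eta$.

**3. A more informative experiment.** Reveal $X$ at the ends of the blocks, and reveal its Brownian bridges over $[-T,0]$ and $[1,T+1]$. The blocks become i.i.d. experiments, in which we may take $X_{-T}=0$ and observe $x=X_{T+1}$.

On $[-T,0]$, subtract the bridge and divide the heights by $(t+T)/T$. This yields a PPP above the constant level $X_0$. Its lowest height is sufficient and equals $X_0$ plus an exponential variable of rate $\Lambda T/2$. In the same way, $[1,T+1]$ yields $X_1$ plus an independent exponential variable. We regard these two statistics as extra points at the times $0$ and $1$.

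Appendix B shows that the $\chi^2$-divergence between the hypotheses in one block is $O(1/N)$. The total divergence is therefore bounded, and $\mathbb P_1(E)\le C\,\mathbb P_0(E)^{1/2}$ for every observable event $E$. Taking $E=\{\widetilde{IV}<(v_0+v_1)/2\}$ proves Theorem 4.1.

## 5. Discussion

Theorems 3.2 and 4.1 determine the rate for every $r\in[0,2)$, including the logarithmic factors. Regularity of the volatility is not needed for the rate $n^{-1/3}$, and jump activity $r=1$ is exactly where this rate is lost.

For $r>1$, pairs of points much closer in time than $n^{-2/3}$ resolve jumps smaller than $n^{-1/3}$. For $r=1$, a Brownian boundary imitates a jump of rescaled size $u$ with probability $e^{-cu^{3/2}}$. Such false alarms cost a power of $\log n$ each, which leads to $u\asymp(\log\log n)^{2/3}$.

We have not treated sharp constants, adaptation to an unknown $r\ge1$, or the regression-type model of [4]. The lower bounds for $r\ge1$ use irregular volatility, so smaller classes, such as Lévy processes, may have different rates.

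## Appendix A. Proofs of Section 3

We work in the rescaled units. Jumps larger than $\delta^{-1}$ are called *big*. They occur at rate at most $A\delta^2$.

### A.1. Two estimates

**Lemma A.1.** *Let $r\ge1$, $0<v\le\delta^{-1}$ and $t\in I=[s,s+h]$. Then*
$$\begin{aligned}\mathbb P(O(I)>v\mid\mathcal G_s)&\lesssim e^{-cv^2/h}+h\delta^{2-r}v^{-r},\\ \mathbb P(|m(I)-X_t|>v\mid\mathcal G_s)&\lesssim e^{-cv^2/h}+e^{-cvh}+h\delta^{2-r}v^{-r}.\end{aligned}$$

*Proof.* By (2.1), a jump larger than $v$ occurs in $I$ with probability at most $Ah\delta^{2-r}v^{-r}$. The compensated smaller jumps have variance at most $Ah(\delta v)^{2-r}$. The remaining drift contributes at most $2Ah\delta^{2-r}v^{1-r}$. Apply Doob's and Markov's inequalities to these terms, and the exponential inequality to the continuous martingale part.

For the second bound, $m(I)\ge\inf_IX$, and $m(I)-\sup_IX$ is dominated by an exponential variable of rate $\Lambda h$. ∎

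**Lemma A.2.** *Let $r=1$, $v\ge1$ and $0<t-s\le1$. Let $g\in C^2$ vanish on $[-v,v]$ and satisfy $|g''|\lesssim1$. If $X$ has no big jumps, or if $|g|\le\delta^{-1}$, then*
$$\mathbb E\Big[\Big|g(X_t-X_s)-\sum_{s<s'\le t}g(\Delta X_{s'})\Big|\ \Big|\ \mathcal G_s\Big]\lesssim(t-s)\big(\delta+e^{-cv^2/(t-s)}\big).$$

*Proof.* For $|g|\le\delta^{-1}$, big jumps contribute $O(\delta(t-s))$, so we may remove them. Then $X=X^\circ+\sum\Delta X$, where $X^\circ$ is continuous with drift $O(\delta)$, and $\int|x|F_t(dx)\le A\delta$.

Since $|g(x+y)-g(x)-g(y)|\lesssim|x||y|$, the error is at most a constant times
$$|g(X^\circ_t-X^\circ_s)|+|X^\circ_t-X^\circ_s|\sum_{s'}|\Delta X_{s'}|+\sum_{s'<s''}|\Delta X_{s'}||\Delta X_{s''}|.$$
The first term gives the exponential bound. In the second, split the increment of $X^\circ$ at $s'$. Use the compensator for the part before $s'$ and condition on $\mathcal G_{s'}$ for the part after. This gives $O(\delta(t-s))$. The third term has mean $O(\delta^2(t-s)^2)$. ∎

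### A.2. Proof of Proposition 3.1

Here $X$ is the sum of a drift of size $O(\delta)$ and a martingale whose predictable variation has bounded density. Put
$$\Delta_k=X_{k+1}-X_k,\qquad e_k=\xi_k-X_k,\qquad d_k=\Delta_k-e_k.$$
These variables are $\mathcal G_{k+1}$-measurable. By Lemma 2.1, optional stopping at $\tau_k$ and Doob's inequality, their $\mathcal G_k$-conditional means are $O(\delta)$ and their conditional second moments are $O(1)$. We have
$$\xi_{k+2}-\xi_k=d_k+\Delta_{k+1}+e_{k+2},\qquad\xi_{k+1}-\xi_k=d_k+e_{k+1}. \tag{A.1}$$
The $k$-th summand of $V(x^2)$ is therefore
$$\Delta_{k+1}^2+(e_{k+2}^2-e_{k+1}^2)+2\big(d_k\Delta_{k+1}+d_ke_{k+2}+\Delta_{k+1}e_{k+2}-d_ke_{k+1}\big).$$
The middle term telescopes. Each product involves two different blocks. Centring its later factor gives martingale differences with bounded variance, and a remainder that is $O(\delta)$ in $L^1$. The products thus sum to $O(\sqrt N+N\delta)=O(N\delta)$ in $L^1$.

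Finally, by Itô's formula,
$$\sum_k\Delta_k^2-[X,X]_N=2\sum_k\int_{(k,k+1]}(X_{t-}-X_k)\,dX_t,$$
which is also $O(N\delta)$ in $L^1$. ∎

### A.3. Proof of Theorem 3.2 for $r<1$ and of Corollary 3.3

We show that, uniformly on $\mathcal S_A^1\supset\mathcal S_A^r$,
$$\mathbb E\Big|V(f_L)-\int_0^N\sigma_t^2dt-\sum_tf_L(\Delta X_t)\Big|\lesssim N\delta. \tag{A.2}$$

Let $J$ be the sum of the big jumps. Replacing $Y_j$ by $Y_j-J_{T_j}$ produces observations with boundary $X-J$. Each summand of $V(f_L)$ is bounded by $2L^2$, depends on three blocks, and is invariant under vertical shifts. Hence $V(f_L)$ changes by $O(L^2)$ per big jump. The expected number of big jumps is at most $A$, so we may assume that there are none.

Proposition 3.1 now applies. It remains to compare $V(g)$ with $\sum_tg(\Delta X_t)$ for $g(x)=x^2-f_L(x)$. Put $w_k=|\Delta_k|+|e_k|$. By Lemma 2.1, $w_k$ is at most $11\sum_{k<t\le k+1}|\Delta X_t|$ plus a variable with conditional tail $O(e^{-c\sqrt v})$. Consequently,
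$$\mathbb E[w_k\mid\mathcal G_k]\lesssim1,\qquad\mathbb E[w_k\mathbf 1\{w_k>L/6\}\mid\mathcal G_k]\lesssim\delta.$$
The function $g$ has a bounded second derivative and vanishes on $[-L/2,L/2]$. By (A.1), the $k$-th summand of $V(g)$ differs from $g(\Delta_{k+1})+g(e_{k+2})-g(e_{k+1})$ by at most
$$C\sum_{\substack{i,j\in\{k,k+1,k+2\}\\ i\ne j}}w_iw_j\,\mathbf 1\{w_i>L/6\}.$$
This has mean $O(\delta)$, by successive conditioning. Telescoping and Lemma A.2 now give (A.2).

For $v\le\delta^{-1}$, (2.1) yields
$$\mathbb E\sum_tf_v(\Delta X_t)\le AN(\delta v)^{2-r}. \tag{A.3}$$
If $r<1$, then $(\delta L)^{2-r}=o(\delta)$, which proves the theorem in this case. Corollary 3.3 follows by localisation. Its additional jumps are removed in the same way as $J$. ∎

### A.4. Proof of Theorem 3.2 for $r=1$

Put $g=f_L-f_u$. By (A.2) and (A.3) with $v=u$, it suffices to show
$$\mathbb E\Big|U(\Phi)-\sum_tg(\Delta X_t)\Big|\lesssim N\delta.$$
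Call $(s,t)$ *good* if $|m_s^--X_s|\le u/12$ and $|m_t^+-X_t|\le u/12$. By Lemma A.1, the first condition fails with probability $O(e^{-cu^{3/2}}+b\delta)$. For $K$ large this is $O(p_n)$, where $p_n=\log^{-18}n$. The same bound holds for the second condition, conditionally on $\mathcal G_t$, and for the event $|X_t-X_s|>u/12$. In particular, the area of $\mathcal D$ has mean $O(Nhp_n)$.

*Variance.* We have $|\partial_x\partial_y\Phi|\lesssim h^{-2}L$, and the support in $(x,y)$ has area $O(L^2)$. By (2.3), the conditional variance of $U(\Phi)$ has mean at most
$$C\,h^{-4}L^5\cdot Nhp_n=CN.$$

*Conditional mean.* Suppose that $(s,t)$ is good and $g(X_t-X_s)\ne0$. Then $|X_t-X_s|>u/2$, so $|m_t^+-m_s^-|>u/4$, and the factor $\psi$ in $\Phi$ equals one. Compare the conditional mean of $U(\Phi)$ with
$$2h^{-2}\iint_{b\le s<t\le(s+h)\wedge(N-b)}g(X_t-X_s)\,ds\,dt. \tag{A.4}$$
Only pairs that are not good contribute to the difference. By Lemma A.2 and $|g(x)|\le L|x|$,
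$$\mathbb E[|g(X_t-X_s)|\mid\mathcal G_s]\lesssim L\delta h.$$
The first condition for goodness is $\mathcal G_s$-measurable, and the second was bounded given $\mathcal G_t$. The difference is thus $O(N\delta Lp_n)$ in $L^1$.

Lastly, each time not within $2b$ of the ends is covered by a set of intervals $(s,t]$ of area $h^2/2$. Lemma A.2 shows that (A.4) equals $\sum_tg(\Delta X_t)$ up to $O(N\delta+b)$ in $L^1$. ∎

### A.5. Proof of Theorem 3.2 for $1<r<2$

Put $U_k=U(\Phi_k)$ and $I_k=\int\phi^2(v-k)\sigma_v^2dv$. Then $\sum_kI_k=N\cdot IV+O(1)$. Note that $h_i\le u$ and $u_i\le1$.

The kernel $K_{ki}$ is supported in $[k-1,k+1]^2$ and satisfies
$$|K_{ki}(s,t)|\lesssim h_i^{-2}\mathbf 1\{t-s\le h_i\},\qquad\iint_{s<v<t}K_{ki}(s,t)\,ds\,dt=\phi^2(v-k). \tag{A.5}$$
The function $B_{ki}$ vanishes unless $|x-m_k-i|\le2$ and $|y-x|\le u_i$. Its derivatives of order $j\le2$ are $O(u_i^{2-j})$.

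*Stochastic error.* The supports of the $B_{ki}$ have bounded overlap in $x$. Given $\mathcal F\vee\mathcal G_{k-1}$, (2.3) therefore shows that $U_k$ has mean $O(\log n)$ and variance at most
$$C\sum_iu_ih_i^{-3}\lesssim u^{-5}\log^3n\sum_i(1+|i|)^{-5/2}\lesssim N\eta^2.$$
Since $U_k-I_k$ is $\mathcal G_{k+1}$-measurable, the variables $U_k-I_k-\mathbb E[U_k-I_k\mid\mathcal G_{k-1}]$ are martingale differences along even $k$ and along odd $k$. Their sum is $O(N\eta)$ in $L^2$.

*Bias.* It remains to bound $\mathbb E|\mathbb E[U_k-I_k\mid\mathcal G_{k-1}]|$ by $C\eta$. By Lemma A.1, for $s\in[k-1,k+1]$ and $1\le v\le\delta^{-1}$,
$$\mathbb P(|X_s-m_k|>v)\lesssim e^{-cv}+\delta^{2-r}v^{-r}. \tag{A.6}$$
Write $\phi_i=\phi^2(\cdot-m_k-i)$. Then $\sum_i\phi_i(X_v)=1$ when $|X_v-m_k|\le1/u-1$. By (A.5) and (A.6), we may replace $I_k$ by
$$\sum_i\iint K_{ki}(s,t)\int_s^t\phi_i(X_v)\sigma_v^2\,dv\,ds\,dt,$$
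at a cost $O(e^{-c/u}+\delta^{2-r}u^r)=O(\eta)$. We must therefore integrate
$$\Gamma_i(s,t)=B_{ki}(X_s,X_t)-\int_s^t\phi_i(X_v)\sigma_v^2dv$$
against $K_{ki}$ and sum over $i$.

Suppose first that $|X_s-m_k-i|>2$. Then $B_{ki}(X_s,X_t)=0$, and $\phi_i(X_v)\ne0$ forces $O([v-u,v])>1$. Since $\sum_i\phi_i\le1$, these terms contribute in total at most
$$C\sup_v\mathbb P\big(O([v-u,v])>1\big)\lesssim e^{-c/u}+u\delta^{2-r}\lesssim\eta.$$

Otherwise, apply Itô's formula to $f=B_{ki}(X_s,\cdot)$. The drift and jump parts of the generator are bounded by a constant times
$$\delta u_i+\int_{|x|\le1/\delta}(x^2\wedge u_i|x|)F_v(dx)+u_i^2\delta^2\lesssim(\delta u_i)^{2-r}.$$
Moreover, $f''(X_v)/2=\phi_i(X_v)$ unless $|X_v-X_s|>u_i/2$. By Lemma A.1, this event has conditional probability $O(n^{-cK}+(\delta u_i)^{2-r})$. For $K$ large and $t-s\le h_i$, we obtain
$$|\mathbb E[\Gamma_i(s,t)\mid\mathcal G_s]|\lesssim h_i(\delta u_i)^{2-r}\le h_i\,\eta\sqrt{1+|i|}.$$
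By (A.5), these terms contribute at most
$$C\eta\sup_s\mathbb E\big(1+|X_s-m_k|\wedge u^{-1}\big)^{1/2},$$
which is $O(\eta)$ by (A.6). ∎

## Appendix B. Proof of Theorem 4.1

We bound the $\chi^2$-divergence in one block. Let $p_t$ denote the $N(0,t)$ density.

### B.1. The likelihood

Let $y_*$ be the lowest height among the points with times in $[0,1]$, including the two extra points. Let $(t_j,y_j)$ be these points, with heights measured from $y_*$. Put $\Lambda_T=\Lambda(T+1)$.

For a constant boundary $x_0$, the variable $y_*-x_0$ is exponential with rate $\Lambda_T$. It is independent of the configuration $(t_j,y_j)$, whose law $\mathbb P^\circ$ does not depend on $x_0$. Under $\mathbb P^\circ$ there is a PPP of intensity $\Lambda$ on $(0,1)\times(0,\infty)$ and, independently, at most three special points. These lie at the times $0$ and $1$, and possibly at one uniform time. One special point has height zero, and the others have independent exponential heights.

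Comparison with a constant boundary below $f$ shows that, for a bounded boundary $f$, the data have density
$$\exp\Big(\Lambda\int_0^1f+\frac{\Lambda T}2\big(f(0)+f(1)\big)\Big)\,\mathbf 1\{y_*+y_j\ge f(t_j)\text{ for all }j\}$$
with respect to $\Lambda_Te^{-\Lambda_Ty_*}dy_*\otimes\mathbb P^\circ$. Put
$$M(R)=\min_j(y_j-R_{t_j}),\qquad v(R)=\Big(\int_0^1R,\ R_1,\ M(R)\Big),$$
so that $|v(R)|_\infty\le\|R\|$. Insert $f=X_0+R$, include the observation $x$, and integrate out $X_0=a+M(R)$. Under hypothesis $i$ the likelihood is $\mathcal L_i=\mathbb E_i\,g_*(v(R))$, where $\mathbb E_i$ integrates over $R$ only and
$$g_*(v)=e^{\Lambda v_1+\Lambda Tv_2/2+\Lambda_Tv_3}\int_{-\infty}^{y_*}p_T(a+v_3)\,p_T(x-a-v_2-v_3)\,e^{\Lambda_Ta}\,da.$$

Define
$$G_\vartheta=\int_{-\infty}^{y_*}\exp\Big(-\vartheta\,\frac{a^2+(x-a)^2}{2T}+\Lambda_Ta\Big)da.$$
By Young's inequality, $g_*$ and its derivatives up to order three are bounded by $e^{C\Lambda^2+\varepsilon|v|_\infty^2}G_{3/4}$, with $\varepsilon=O(1/T)$. Doob's inequality gives $\mathbb P_0(\|R\|\le4)\ge1/2$, and hence $\mathcal L_0\ge e^{-C\Lambda^2}G_{5/4}$. Moreover,
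$$G_{3/4}^2\le G_{5/4}\,G_{1/4},\qquad\iint G_{1/4}\,\Lambda_Te^{-\Lambda_Ty_*}dy_*\,dx=C.$$
It follows that
$$\chi^2\le e^{C\Lambda^2}\sup_g\mathbb E^\circ\big(\mathbb E_1\Psi(R)-\mathbb E_0\Psi(R)\big)^2,\qquad\Psi=g\circ v. \tag{B.1}$$
The supremum is over all $g$ whose derivatives of orders $0$ to $3$ are bounded by $e^{\varepsilon|v|_\infty^2}$. By the choice of $T$, we may take $\varepsilon$ as small as we please.

We write $\Sigma=\sum_je^{-y_j}$. All its moments are finite, and $\mathbb E^\circ\Sigma^2\lesssim\Lambda^2$.

### B.2. The case $r=1$

There is one cell. Put $R^0=W+B$, $\Psi^0=\Psi(R^0+\cdot)$ and $w=\exp(C\Lambda^2+2\varepsilon\|R^0\|^2)$. Since $c_1+c_2=-1$, (4.1) gives
$$\nu(\Psi^0)=\frac q2\sum_jc_j\,\mathbb E\Big[\big\{\Psi^0(\zeta\gamma^j+\beta_{\cdot-S})-\Psi^0(\zeta\gamma^j)\big\}-\big\{\Psi^0((\zeta+\beta_\ell)\mathbf 1_{[S',\infty)})-\Psi^0(\zeta\mathbf 1_{[S',\infty)})\big\}\Big].$$
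Each brace is $O(w\|\beta\|)$.

Only points with $y_j\le2\|R^0\|+4u$ can attain the minimum $M$. The probability over $S$ that one of them falls into $[S-2h,S+h]$ is $O(h\Sigma e^{2\|R^0\|+4u})$.

If none does, then on the four paths $\Psi^0(\omega)=\Gamma(\iota,\omega_1)$, where $\iota=\int_{S-2h}^{S+h}\omega$. Here $\partial_\iota\Gamma$ is bounded by $O(w)$ and is Lipschitz with constant $O(w)$. We have $|\iota|\lesssim hu$, and within a brace $\iota$ changes by $O(h\|\beta\|)$. Both braces therefore equal
$$\Gamma(0,\zeta+\beta_\ell)-\Gamma(0,\zeta)+O(whu\|\beta\|).$$

Since $\mathbb E\|\beta\|\lesssim\sqrt h$ and $q=\eta/(3h)$, (4.2) yields
$$|\mathbb E_1\Psi-\mathbb E_0\Psi|\le e^{C\Lambda^2}\big(\eta\sqrt h\,(1+\Sigma)+n^{-5}\big).$$
Now $N\eta^2=\Lambda^2$, so (B.1) gives $N\chi^2\le e^{C\Lambda^2}/\log n$. This tends to zero if $\kappa'$ is small. ∎

### B.3. The case $r>1$

Here $\Lambda=1$. Change the cells from $\mathbb Q^0$ to $\mathbb Q^1$ one at a time. Let $R^c$ be the hybrid path when cell $c$ is reached, with the unmodified Brownian motion in that cell. Let $\nu_c$ be $\nu$ translated to cell $c$.

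The path $R^c$ has at most $u^{-2}$ jumps, which are independent, symmetric and bounded by $2u$. By the maximal Azuma–Hoeffding inequality, $\|R^c\|$ has Gaussian tails, uniformly in $c$ and $n$. By (4.2),
$$\mathbb E_1\Psi-\mathbb E_0\Psi=\sum_c\mathbb E\int\Psi(R^c+\omega)\,\nu_c(d\omega)+O(n^{-4}). \tag{B.2}$$

**Step 1: expansion in near-ties.** Put $\varrho_j=y_j-R^c_{t_j}$, $w=e^{2\varepsilon\|R^c\|^2}$ and
$$\mathcal A=\{j:\varrho_j\le M(R^c)+4u\},\qquad\mathcal B=\{j:\varrho_j\le M(R^c)+8u\}.$$
By (N1), only points of $\mathcal A$ can attain $M(R^c+\omega)$. For $s<t$, let
$$d_c(s,t,z)=\int|z-(\omega_t-\omega_s)|\,\nu_c(d\omega).$$
By (N1) and (N3), $d_c$ is $O(qu)$, vanishes for $|z|\ge4u$, and has integral zero in $z$. By (N2), it vanishes unless $s$ or $t$ lies in cell $c$. Define
$$w_{ij}=\partial_3g(v(R^c))\,\mathbf 1\{\mathcal A=\{i,j\}\},\qquad\mathcal E_c=\sum_{J\subset\mathcal B,\ 1\le|J|\le3}u^{4-|J|}\big(H+\mathbf 1\{J\text{ meets cell }c\}\big).$$
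We claim that
$$\int\Psi(R^c+\omega)\,\nu_c(d\omega)=-\frac12\sum_{t_i<t_j}w_{ij}\,d_c(t_i,t_j,\varrho_j-\varrho_i)+O(qw\,\mathcal E_c). \tag{B.3}$$

Suppose first that $\mathcal A$ has no point in the cell. Then $\Psi(R^c+\omega)=\Gamma(\iota,\omega_1)$, where $\iota=O(Hu)$ is the integral of $\omega$ over the cell. Expand
$$\Gamma(\iota,\omega_1)=\Gamma(0,\omega_1)+\iota\,\partial_\iota\Gamma(0,\omega_1)+O(wH^2u^2).$$
The first term is annihilated by (N2). The factor $\partial_\iota\Gamma(0,\omega_1)$ is constant up to $O(wu)$. If $|\mathcal A|=1$, it is affine up to $O(wu^2)$. By (N3), the integral is $O(qwHu^2)$ in general and $O(qwHu^3)$ if $|\mathcal A|=1$.

Now suppose that $\mathcal A$ has a point in the cell.

- If $|\mathcal A|=1$, a second-order Taylor expansion and (N3) give $O(qwu^3)$.
- If $|\mathcal A|\ge3$, the Lipschitz bound gives $O(qwu)$.
- If $\mathcal A=\{i,j\}$, expand $g$ to first order and use $\min(x,y)=(x+y-|x-y|)/2$. This gives the main term of (B.3), with error $O(qwu^2)$.

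This proves (B.3).

**Step 2: integrating the increment between two points.** Fix $t_i<t_j$ and put $z=\varrho_j-\varrho_i$. Let $e$ equal $0$ before $t_i$ and $1$ after $t_j$, with linear interpolation. For the path $R^{ij}=R^c+ze$, the two residuals are tied. Let $w_{ij}^*$ be $w_{ij}$ computed from $R^{ij}$.

We may replace $w_{ij}$ by $w_{ij}^*$ in (B.3). Only $|z|<4u$ matters, and then differences of residuals change by at most $4u$. Hence either weight can be nonzero only if $i,j\in\mathcal B$. If $\mathcal B=\{i,j\}$, both indicators equal one and $|w_{ij}-w_{ij}^*|\lesssim wu$. If $|\mathcal B|\ge3$, the error $O(qwu)$ is covered by a triple in $\mathcal E_c$.

Write $Z=R^c-W$ and $z^\circ=y_j-y_i-(Z_{t_j}-Z_{t_i})$. Then
$$z=z^\circ-(W_{t_j}-W_{t_i}),\qquad R^{ij}=\big(W-(W_{t_j}-W_{t_i})e\big)+Z+z^\circ e.$$
So $(R^{ij},z^\circ)$ is independent of $W_{t_j}-W_{t_i}$. With $D_c(s,t,\cdot)=p_{t-s}*d_c(s,t,\cdot)$, we obtain
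$$\mathbb E\big[w_{ij}^*\,d_c(t_i,t_j,z)\big]=\mathbb E\big[w_{ij}^*\,D_c(t_i,t_j,z^\circ)\big].$$
If $w_{ij}^*\ne0$, then $y_i,y_j\le2\|R^{ij}\|$. Also $\|R^{ij}\|\le3\|W\|+\|Z\|+|z^\circ|$. For small $\varepsilon$, Cauchy–Schwarz therefore bounds the last expectation by
$$Ce^{-y_i-y_j}\big(\mathbb E\,\widetilde D_c(t_i,t_j,z^\circ)^2\big)^{1/2},\qquad\widetilde D_c(s,t,z)=e^{3\varepsilon z^2}D_c(s,t,z). \tag{B.4}$$
Since $d_c$ has integral zero,
$$|D_c(s,t,z)|\lesssim qu^3e^{-z^2/4}\quad\text{if }|z|\ge1\text{ or }t-s\ge1/3. \tag{B.5}$$

**Step 3: averaging over the points.** Let $\mathfrak l$ be Lebesgue measure on $[0,1]$ plus unit atoms at $0$ and $1$. Write $y_J=\sum_{j\in J}y_j$. For nonnegative functions $b$ and $m\le3$,
$$\begin{aligned}\mathbb E^\circ\Big(\sum_{|J|=m}e^{-y_J}b(t_J)\Big)^2&\lesssim\int_{s_1<\dots<s_m}b^2\,d\mathfrak l^{\otimes m},\\ \mathbb E^\circ\Big(\sum_{t_i<t_j}e^{-y_i-y_j}b(t_i,t_j,y_j-y_i)\Big)^2&\lesssim\int_{s<t}\int b(s,t,z)^2dz\,d\mathfrak l^{\otimes2}.\end{aligned} \tag{B.6}$$
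To see this, apply Cauchy–Schwarz with the weights $e^{-y_J}$, which produces a factor at most $\Sigma^m$, and then the Mecke formula. The second line uses that at most one point has height zero, while all other heights have bounded densities or intensities.

Let $J$ have times $s_1<\dots<s_m$. On $\{J\subset\mathcal B\}$, its heights are at most $2\|R^c\|+8u$. Moreover, each of the independent increments $W_{s_{l+1}}-W_{s_l}$ lies in an interval of length $16u$ determined by $Z$. Hölder's inequality gives
$$\mathbb E[w\mathbf 1\{J\subset\mathcal B\}]\lesssim e^{-y_J}\prod_{l<m}\Big(\frac u{\sqrt{s_{l+1}-s_l}}\Big)^{7/8}.$$
Since $\sum_c(H+\mathbf 1\{J\text{ meets cell }c\})\le4$, the summed remainders of (B.3) have second moment at most
$$Cq^2\sum_{m=1}^3u^{8-2m+7(m-1)/4}\lesssim q^2u^{11/2}.$$

For the main terms use (B.4) and (B.6), noting that a pair meets at most two cells. The weight $e^{3\varepsilon z^2}$ and the atoms of $\mathfrak l$ are handled by (B.5), because the cells lie in $[1/3,2/3]$. Altogether,
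$$\chi^2\lesssim n^{-8}+q^2u^{11/2}+\sum_c\iint_{s<t}\|D_c(s,t,\cdot)\|_{L^2}^2\,ds\,dt. \tag{B.7}$$

**Step 4: the pair term.** Use the coordinates of the cell $[0,H]$ and put $\hat\nu_{s,t}(\theta)=\nu(e^{\mathrm i\theta(\omega_t-\omega_s)})$. By Plancherel's identity,
$$\|D_c(s,t,\cdot)\|_{L^2}^2=\frac2\pi\int\theta^{-4}|\hat\nu_{s,t}(\theta)|^2e^{-\theta^2(t-s)}d\theta.$$
Let $\Delta$ denote increments over $(s,t]$, let $\hat k$ be the Fourier transform of $k$, and put $\hat\beta(\theta)=\mathbb Ee^{\mathrm i\theta\beta_\ell}$. By (4.1), $2\hat\nu_{s,t}(\theta)/q$ is the average over $S$ of
$$\hat k(u\theta)\big(\hat\beta(\theta)-1\big)\,\mathbb P(s<S'\le t\mid S)+\sum_jc_j\,\hat k(u\theta\Delta\gamma^j)\big(\mathbb E[e^{\mathrm i\theta\Delta\beta_{\cdot-S}}\mid S]-1\big).$$
This vanishes if $[S,S+\ell]$ is disjoint from $(s,t)$. Two cases remain.

*(a) $[S,S+\ell]$ contains $s$ or $t$.* This has probability $O(\ell/H)$. The terms of order $\theta^2$ cancel by the choice of $D$. The expression is therefore $O(\ell\theta^2m_1(u\theta))$, where $m_1(x)=x^2\wedge1$.

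*(b) $s<S<t-\ell$.* With $y=S-s$, the expression equals
$$\big(\hat\beta(\theta)-1\big)\Big[\hat k(u\theta)-2\hat k\Big(u\theta\big(\tfrac yh\wedge1\big)\Big)+\hat k\Big(u\theta\big(\tfrac y{2h}\wedge1\big)\Big)\Big].$$
The bracket vanishes for $y\ge2h$, and its integral over $y\in(0,2h)$ is exactly zero. This is the reason for the two ramps and their weights $-2$ and $1$. Case (b) thus contributes only on the set $\mathcal N$ where $s\in(0,H)$ and one of
$$t-s<3h,\qquad s<2h,\qquad s>H-3h$$
holds. The absolute value of the bracket has integral $O(h\,m_2(u\theta))$, where $m_2(x)=x^2\wedge|x|^{-1}$. Also $|\hat\beta(\theta)-1|\le\ell\theta^2$.

Since $q\ell/H=\eta$, the two cases give
$$|\hat\nu_{s,t}(\theta)|\lesssim\eta\,\theta^2\big(\ell\,m_1(u\theta)+h\,m_2(u\theta)\mathbf 1_{\mathcal N}(s,t)\big).$$
The integral of $e^{-\theta^2(t-s)}$ over the pairs $(s,t)$ meeting the cell is at most $2H/\theta^2$. Its integral over $\mathcal N$ is $O(Hh+h/\theta^2)$. Furthermore,
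$$\int m_j(u\theta)^2\theta^{-2}d\theta\lesssim u\quad(j=1,2),\qquad\int m_2(u\theta)^2d\theta\lesssim u^{-1}.$$
There are at most $1/H$ cells, so the last term of (B.7) is bounded by
$$C\eta^2\Big(\ell^2u+\frac{h^3}u+\frac{h^3u}H\Big)\lesssim\frac{\eta^2h^3}u=\frac{\eta^2u^5}{(\kappa\log n)^3}=\frac1{\kappa^3N}.$$
Finally, $q=\eta(\kappa\log n)^2$ gives $Nq^2u^{11/2}\lesssim u^{1/2}\log^7n\to0$. Hence $\chi^2\lesssim1/N$, which completes the proof of Theorem 4.1. ∎

## References

[1] Bibinger, M. (2024). Inference on the intraday spot volatility from high-frequency order prices with irregular microstructure noise. *J. Appl. Probab.* 61. arXiv:2301.01965.

[2] Bibinger, M., Grüber, A. and Jirak, M. (2026). Asset-specific limit order microstructure noise: Parameter estimation and empirical evidence. arXiv:2608.05838.

[3] Bibinger, M., Hautsch, N. and Ristig, A. (2024). Jump detection in high-frequency order prices. arXiv:2403.00819.

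[4] Bibinger, M., Jirak, M. and Reiß, M. (2016). Volatility estimation under one-sided errors with applications to limit order books. *Ann. Appl. Probab.* 26. arXiv:1408.3768.

[5] Hamza, K. and Klebaner, F. C. (2007). A family of non-Gaussian martingales with Gaussian marginals. *J. Appl. Math. Stoch. Anal.*

[6] Jacod, J. and Reiß, M. (2014). A remark on the rates of convergence for integrated volatility estimation in the presence of jumps. *Ann. Statist.* 42, 1131–1144.

[7] Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process.* Cambridge University Press.

[8] Madan, D. B. and Yor, M. (2002). Making Markov martingales meet marginals: with explicit constructions. *Bernoulli* 8.

[9] Mancini, C. (2009). Non-parametric threshold estimation for models with stochastic diffusion coefficient and jumps. *Scand. J. Statist.* 36.

[10] Reiß, M. and Selk, L. (2017). Efficient estimation of functionals in nonparametric boundary models. *Bernoulli* 23. arXiv:1407.4229.

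[11] Reiß, M. and Wahl, M. (2019). Functional estimation and hypothesis testing in nonparametric boundary models. *Bernoulli* 25. arXiv:1708.02854.

[12] Zhou, B. (1996). High-frequency data and volatility in foreign-exchange rates. *J. Bus. Econom. Statist.* 14.
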